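# Rectangular pegs beyond Liouville regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on the square and rectangular peg problems. First, we enlarge the class of Jordan curves known to inscribe every rectangle, by allowing spirals along which the area integral diverges. Second, every Jordan curve inscribes quadrilaterals arbitrarily close in shape to a square, or to any prescribed rectangle. Third, for every Jordan curve, an open dense set of its $C^1$ deformations inscribes an exact square, and likewise any prescribed rectangle. All three follow from one inequality between the action and the Maslov index of an inscribed rectangle.

## 1. Introduction

Toeplitz asked whether every Jordan curve $C\subset\mathbb C$ contains the vertices of a square. For $\theta\in(0,\pi)$ put
$$\Pi(z_1,z_2,z_3,z_4)=\big(z_1+z_3-z_2-z_4,\ z_2-z_4-e^{i\theta}(z_1-z_3)\big).$$
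A *$\theta$-rectangle* is a quadruple in $\ker\Pi$ whose entries are not all equal. It is the vertex set of a rectangle whose diagonals meet at angle $\theta$. Squares correspond to $\theta=\pi/2$.

### Previous results

Stromquist [St] found squares on locally monotone curves. The main theorem of Matschke [Ma] extends this to a $C^0$-open and dense set of Jordan curves, so a generic curve inscribes a square. Tao [Ta] used area integrals to treat certain unions of two Lipschitz graphs. Greene and Lobb proved that smooth curves inscribe every rectangle [GL1] and developed a Floer theory for the problem [GL2].

Let $\lambda=\frac12(x\,dy-y\,dx)$. A Jordan arc or curve is *Liouville regular* if it is a uniform limit of smooth embeddings $\gamma_n$ whose primitives $\int_0^t\gamma_n^*\lambda$ converge locally uniformly. The best known result is due to Asano and Ike [AI1], and independently Guillermou: Liouville regular curves inscribe every rectangle.

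This class contains rectifiable curves, locally monotone curves, curves of finite $p$-variation with $p<2$, and boundaries of Hölder domains [AI1, AI2, LP]. However, a single spiral can destroy Liouville regularity [AI2].

For an arbitrary Jordan curve of area $A$ and diameter $2R$, Greene and Lobb [GL3] showed that the angles of inscribed rectangles form a set of measure at least $A/R^2$. In general this gives no information near $\pi/2$.

### New results

Let $\gamma_0:\mathbb R/\mathbb Z\to\mathbb C$ parametrize $C$. Call a point $p=\gamma_0(t_0)$

- *regular* if it is an interior point of a Liouville regular subarc;
- *radial* if $|\gamma_0(t)-p|$ is strictly monotone on an interval on each side of $t_0$;
- *angular* if, as $t\to t_0$, a continuous argument of $\gamma_0(t)-p$ tends strictly monotonically to $+\infty$ on both sides, or to $-\infty$ on both sides.

The last two conditions impose no smoothness and no bound on the rate of spiralling. At a radial point the direction of spiralling may reverse infinitely often.

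**Theorem 1.** *If every point of a Jordan curve is regular, radial or angular, then the curve inscribes a $\theta$-rectangle for every $\theta\in(0,\pi)$.*

This strictly contains the theorem of Asano and Ike, as the example in §4 shows. Their theorem is not used in the proof.

The other two results have no hypothesis on the curve. Define the *defect* of a nonconstant quadruple $Q$ as $|\Pi(Q)|/\operatorname{diam}Q$. It is invariant under translations, rotations and scalings, and it vanishes exactly on $\theta$-rectangles.

**Theorem 2.** *Let $C$ be any Jordan curve and let $\theta\in(0,\pi)$. Either $C$ inscribes a $\theta$-rectangle, or there are quadruples $Q_n$ of defect $O(\rho_n^2)$ lying on subarcs of $C$ of diameter $\rho_n\to0$. In particular, every Jordan curve inscribes quadrilaterals arbitrarily close in shape to a square.*

**Theorem 3.** *Let $C$ be any Jordan curve, $D$ a closed disc containing it, and $\theta\in(0,\pi)$. There is an open dense set of $C^1$ embeddings $g:D\to\mathbb C$, in the $C^1$ topology, for which $g(C)$ inscribes a $\theta$-rectangle.*

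In Matschke's theorem, density comes from replacing a wild curve by a smooth one. Theorem 3 gives genericity within every single $C^1$ equivalence class, where the wildness cannot be removed. Openness here refers to the $C^1$ topology. We do not settle Toeplitz's conjecture itself.

The two Lagrangian tori used below, their action, and the idea of using holomorphic curves that avoid the diagonal come from Greene and Lobb [GL2]. Using the action to prevent rectangles from shrinking is the strategy of [GL2, AI1]. The new ingredient is Proposition 4.

## 2. The action–index inequality

Let $\gamma:\mathbb R/\mathbb Z\to\mathbb C$ be a smooth counterclockwise embedding enclosing area $A$. Let $f(t)=\int_0^t\gamma^*\lambda$, and let $\tau(t)$ be a continuous argument of $\gamma'(t)$. On $\Sigma=\{(s,t):s<t<s+1\}$ define
$$F(s,t)=f(s)+f(t),\qquad T(s,t)=\tau(s)+\tau(t),\qquad \varphi(s,t)=\arg(\gamma(t)-\gamma(s)).$$
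The function $\varphi$ extends smoothly to $\overline\Sigma$. We take the branch with $\varphi(t,t)=\tau(t)$. For $\sigma(s,t)=(t,s+1)$, Green's theorem and the Umlaufsatz give
$$F\circ\sigma=F+A,\qquad T\circ\sigma=T+2\pi,\qquad \varphi\circ\sigma=\varphi+\pi. \tag{1}$$

A *marking* of an inscribed rectangle is a pair $x,y\in\Sigma$ parametrizing the endpoints of its two diagonals. Put
$$\mathcal A=F(x)-F(y),\qquad \mu=T(x)-T(y),\qquad \nu=\varphi(x)-\varphi(y).$$
Since the diagonals share their midpoint, $\mathcal A$ does not depend on the choice of origin.

**Proposition 4.** *Suppose the counterclockwise Jordan curve $\gamma_0$ inscribes no $\theta$-rectangle. Then there are $a>0$ and a $C^0$-neighbourhood $\mathcal N$ of $\gamma_0$ with the following property. Every smooth Jordan curve in $\mathcal N$ inscribes a $\theta$-rectangle all of whose markings satisfy*
$$|\mathcal A|\ \ge\ a\,(1+|\mu|+|\nu|). \tag{2}$$

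## 3. Proof of Proposition 4

We use three standard facts about holomorphic discs and strips with Lagrangian boundary conditions: Gromov–Floer compactness, regularity for generic almost complex structures, and the Riemann–Roch formula with its additivity under breaking [Fl, FHS, MS, Se].

On $\mathbb C^2\ni(z,w)$ put $c=(z+w)/2$ and $b=(z-w)/2$. Let
$$\Lambda=\lambda_z+\lambda_w=2\lambda_c+2\lambda_b,\qquad \omega=d\Lambda,\qquad \Delta=\{b=0\}.$$
Let $R_\alpha$ be the unitary map $(c,b)\mapsto(c,e^{i\alpha}b)$.

The torus $L=\gamma\times\gamma$ is Lagrangian, and $R_\pi L=L$. Points of $(L\cap R_\theta L)\setminus\Delta$ are inscribed $\theta$-rectangles. Every disc with boundary on $R_\alpha L$ has symplectic area in $A\mathbb Z$.

The map $\iota(s,t)=(\gamma(t),\gamma(s))$ is a covering $\Sigma\to L\setminus\Delta$. Its deck group is generated by $\sigma^2$, and $\iota\circ\sigma=R_\pi\circ\iota$. The function $\varphi$ is an argument of $b\circ\iota$. Let
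$$\Gamma=\{\iota(s,s+\tfrac12):s\in\mathbb R\}\subset L\setminus\Delta.$$

### 3.1. A uniform area bound

**Lemma 5.** *Let $\gamma_0$ be as in Proposition 4. There are $a_0>0$ and a $C^0$-open neighbourhood $\mathcal N$ of $\gamma_0$ such that the following holds for every smooth Jordan curve in $\mathcal N$. If a holomorphic map $u:[-1,1]\times[0,1]\to\mathbb C^2$ sends the bottom edge to $L$, the top edge to $R_\theta L$, and $0$ to $\Gamma$, then its area is at least $a_0$.*

*Proof.* Otherwise there are smooth Jordan curves $\gamma_k\to\gamma_0$, with images $C_k$, and such maps $u_k$ whose areas tend to $0$. The enclosed areas $A_k$ are bounded below by a positive constant.

By the length–area inequality, there are a semicircle $\kappa_k$ about $0$, of radius in $[\frac12,1]$, and a vertical segment $\{\xi_k\}\times[0,1]$ with $|\xi_k|\le\frac12$, whose images have length $o(1)$. These two arcs meet. So $u_k(\kappa_k)$ lies within $o(1)$ of $R_\theta L_k$.

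Let $H$ be the half-disc bounded by $\kappa_k$, and let $v$ be the $z$- or $w$-coordinate of $u_k$. Then $v(\partial H)\subset C_k\cup B$, where $B\supset v(\kappa_k)$ is a closed disc of radius $o(1)$. Since $\gamma_0$ is injective, $C_k\cap B$ lies in a closed subarc $I$ of diameter $o(1)$. Choose a closed disc $B'\supset B\cup I$ of radius $o(1)$.

All points outside $B'$ on a given side of $C_k$ lie in one component of $\mathbb C\setminus(C_k\cup B)$. Indeed, from such a point follow a path in $\mathbb C\setminus B'$ until it first reaches $C_k$. It arrives at the open arc $C_k\setminus I$, which has a connected one-sided collar disjoint from $B$.

Suppose $v(H)\not\subset B'$. By the open mapping theorem, $v(H)$ meets one of these two components. That component misses $v(\partial H)$, so it is contained in $v(H)$. But its area is at least $A_k-o(1)$, a contradiction.

Thus $\operatorname{diam}u_k(H)\to0$. Hence $u_k(0)\in\Gamma_k$ is within $o(1)$ of $R_\theta L_k$. In the limit, $\gamma_0$ inscribes a $\theta$-rectangle with a diagonal from $\gamma_0(s)$ to $\gamma_0(s+\frac12)$, which is a contradiction. ∎

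### 3.2. Discs with rotating boundary condition

Let $S$ be the strip $\{\xi+i\eta:0\le\eta\le1\}$, compactified to a closed disc by adding $\pm\infty$. For $N\ge1$ fix a smooth nondecreasing function $\alpha$ with
$$\alpha=0\ \text{ for }\xi\le-N-4,\qquad \alpha=\theta\ \text{ for }|\xi|\le N+3,\qquad \alpha=\pi\ \text{ for }\xi\ge N+4.$$
Put $\zeta_\pm=\pm(N+2)$ and $W_\pm=\zeta_\pm+[-1,1]\times[0,1]$.

Call a smooth family $(J_\zeta)_{\zeta\in S}$ of $\omega$-compatible almost complex structures *admissible* if it is standard

- at all points of $\Delta$, and outside a large ball;
- for $\zeta\in W_\pm$, and for $\zeta$ near $\pm\infty$.

Consider smooth maps $u:S\to\mathbb C^2\setminus\Delta$ satisfying
$$\begin{gathered}\partial_\xi u+J_\zeta(u)\,\partial_\eta u=0,\qquad u(\xi)\in L,\qquad u(\xi+i)\in R_{\alpha(\xi)}L,\\ u(\zeta_-)=\iota(0,\tfrac12),\qquad u(\zeta_+)\in\Gamma.\end{gathered}\tag{3}$$

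A continuous argument of $b\circ u$ determines paths $x(\xi),y(\xi)\in\Sigma$ such that $u(\xi)=\iota(x)$ and $u(\xi+i)=R_\alpha\iota(y)$, and such that the argument equals $\varphi(x)$ on the bottom and $\varphi(y)+\alpha$ on the top. By (1), $x=y$ at $-\infty$ and $x=\sigma y$ at $+\infty$.

The form $u^*\Lambda$ equals $dF(x)$ on the bottom and $dF(y)+|b|^2d\alpha$ on the top. Stokes' theorem therefore gives
$$\int_Su^*\omega+\int_{\mathbb R}\alpha'(\xi)\,|b(u(\xi+i))|^2\,d\xi=A. \tag{4}$$
Both terms are nonnegative.

**Lemma 6.** *Problem (3) has a solution for every smooth counterclockwise $\gamma$ and every admissible $J$.*

*Proof.* **Index.** The Lagrangian angle of the boundary condition is the argument, modulo $\pi$, of the complex determinant of a tangent basis. It equals $T(x)$ on the bottom and $T(y)+\alpha$ on the top. Its total change around $\partial S$ is $2\pi-\pi=\pi$, so the Maslov index is $1$. The Fredholm index is thus $3$ without the two point constraints, and $0$ with them.

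**Compactness.** Let $u_k$ be solutions for data in a compact family of pairs $(\gamma,J)$. They are bounded by the maximum principle.

If their gradients are unbounded, a disc bubbles off, since there are no nonconstant spheres. It concentrates area at least $A$ at one point. By (4), the remaining area and the second integral both tend to zero. So, away from that point, a subsequence converges to a constant in $\Delta$. This violates at least one of the constraints at $\zeta_\pm$. Hence a subsequence converges smoothly.

The limit still avoids $\Delta$. To see this, let $h_k=\log(b\circ u_k)$. Since $J-i=O(|b|)$, the functions $\bar\partial h_k$ are uniformly bounded. The boundary values of $\operatorname{Im}h_k$ have uniformly bounded derivative, because $\varphi$ is smooth on $\overline\Sigma$ and satisfies (1). The elliptic estimate for the Riemann–Hilbert problem now bounds $\nabla h_k$ in $L^4$, and so bounds the oscillation of $h_k$. As $|b(u_k(\zeta_-))|$ is bounded below, so is $|b\circ u_k|$.

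**The round circle.** Take $\gamma(t)=e^{2\pi it}$ and $J=i$. Then
$$L=\{|c|^2+|b|^2=1,\ \operatorname{Re}(c\bar b)=0\},\qquad \Gamma=L\cap\{c=0\}.$$
For a solution, $v=c/b$ is holomorphic. Its boundary values lie in $i\mathbb R$ on the bottom and in $ie^{-i\alpha}\mathbb R$ on the top. This loop of lines has Maslov index $1$, so $v$ has at most one boundary zero unless $v\equiv0$.

Since $v(\zeta_\pm)=0$, we get $v\equiv0$. Then $b$ has no zeros and has modulus $1$ on the boundary. So $b$ is constant, with value fixed by the constraint at $\zeta_-$. Thus there is exactly one solution.

The same argument applies to the linearized problem in the coordinates $(v,\log b)$. The variation of $v$ vanishes. The variation of $\log b$ is holomorphic, imaginary on the boundary and zero at $\zeta_-$, so it vanishes too. As the index is $0$, the solution is regular.

Any pair $(\gamma,J)$ can be joined to this one by a path of such pairs. By compactness and cobordism invariance, the mod $2$ count of solutions is always $1$. ∎

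### 3.3. Stretching the neck

Let $\gamma\in\mathcal N$ be smooth. Its inscribed $\theta$-rectangles have size bounded below, uniformly under small $C^1$ perturbations, because short chords are almost tangent.

The four vertices of a rectangle can be perturbed independently. So for generic $\gamma$ the set $(L\cap R_\theta L)\setminus\Delta$ is finite and consists of transverse intersections. Assume this for now.

Let $N\to\infty$. Take $J$ independent of $\xi$ and $N$ on $[-N,N]\times[0,1]$. On the two remaining parts of $S$, keep $J$ and $\alpha$ fixed up to translation. Let $u_N$ solve (3), with boundary lifts $x_N,y_N$.

By Lemma 5, each of $W_\pm$ carries area at least $a_0$. Apply Stokes' theorem to the part of $S$ to the left of $\xi\in[-N,N]$, and compare with (4):
$$a_0\ \le\ F(x_N(\xi))-F(y_N(\xi))+\int_{\{\xi\}\times[0,1]}u_N^*\Lambda\ \le\ A-a_0. \tag{5}$$

There is no bubbling as $N\to\infty$, since a bubble would use area $A$ away from at least one of $W_\pm$. Hence cross-sections in parts of the neck whose area tends to zero subconverge smoothly to points of $L\cap R_\theta L$.

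Such a limit point cannot lie in $\Delta$. Indeed, $F$ descends to a continuous function $L\to\mathbb R/A\mathbb Z$, and $R_\theta$ fixes $\Delta$ pointwise. So the middle term of (5) would tend to $0$ modulo $A$.

Only transverse intersections therefore occur, and Floer compactness applies. A subsequence converges to a chain
$$u_-,\ v_1,\dots,v_l,\ u_+.$$
Here $u_\pm$ are discs with one strip-like end, and the $v_j$ are nonconstant strips. Their indices, without point constraints, sum to $3$.

For a generic choice of $J$, made in advance, all these pieces are regular. The admissibility conditions do not obstruct the usual argument:

- Each $v_j$ has its ends off $\Delta$, where $J$ may be perturbed.
- Each $u_\pm$ is nonconstant and is not contained in $\Delta$. By unique continuation, the region between $W_\pm$ and the neck contains points where $du_\pm\neq0$ and $u_\pm\notin\Delta$. There $J$ may depend freely on the domain.

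All the indices are therefore nonnegative, and $0\le\operatorname{ind}u_-\le3$.

At the end of $u_-$, the boundary lifts converge to a marking $(x,y)$ of a $\theta$-rectangle. By (5), $a_0\le\mathcal A\le A-a_0$. The variation of $\arg b$ across the strip tends to zero there, so $\nu=\theta$. By Riemann–Roch and the angle computation in Lemma 6, $\operatorname{ind}u_-$ differs from $(\mu-\theta)/\pi$ by a universally bounded amount. Thus
$$a_0\le\mathcal A\le A-a_0,\qquad |\mu|\le K_0,\qquad \nu=\theta, \tag{6}$$
with $K_0$ universal. These conditions pass to smooth limits of curves, by the size bound above. So they hold for some marked rectangle on every smooth Jordan curve in $\mathcal N$.

By (1), any other marking of this rectangle has invariants $\pm(\mathcal A+kA,\ \mu+2\pi k,\ \nu+\pi k)$ for some $k\in\mathbb Z$. By (6),
$$|\mathcal A+kA|\ge\tfrac12a_0(1+|k|).$$
Inequality (2) follows, with $a$ depending only on $a_0$. ∎

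## 4. Proof of Theorem 1

Suppose $C$ satisfies the hypothesis but inscribes no $\theta$-rectangle.

About a radial or angular point $p$, use the coordinates $q=\frac12|z-p|^2$ and $\vartheta=\arg(z-p)$. With the origin at $p$,
$$\lambda=q\,d\vartheta=d(q\vartheta)-\vartheta\,dq. \tag{7}$$
Consider a compact arc avoiding $p$ that is a graph over $q$ or over $\vartheta$. Smoothing the graphing function and using (7) shows that it is Liouville regular. So all other points near $p$ are regular. The set $Z$ of non-regular points is thus closed and discrete, hence finite.

### 4.1. Truncation

Define Jordan curves $C_n\to C$ by replacing a small arc around each $p\in Z$ with a *bridge*.

**At a radial point.** The two branches are graphs $\vartheta=\psi(q)$ and $\vartheta=\tilde\psi(q)$ over $(0,q_0]$, with $0<\tilde\psi-\psi<2\pi$. The bridge is the circular arc between them at a level $q_n\to0$. If $\psi$ is bounded, any such levels will do. Otherwise choose $q_n<1/n$ so that
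$$e^{nq}|\psi(q)|\le e^{nq_n}|\psi(q_n)|\qquad\text{for } q_n\le q\le q_0. \tag{8}$$
A maximizer of $e^{nq}|\psi(q)|$ on $[\varepsilon,q_0]$, for small $\varepsilon$, has this property.

**At any other point of $Z$.** Such a point is angular. The branches are graphs $q=\chi_1(\vartheta)$ and $q=\chi_2(\vartheta)$, say with $\vartheta\to+\infty$; the other case is symmetric. They tend to $0$ and the curve is simple. So we can choose the lifts of the argument such that
$$\chi_1(\vartheta)>\chi_2(\vartheta)>\chi_1(\vartheta+2\pi). \tag{9}$$
The bridge is the radial segment between the graphs at $\vartheta=n$.

For fixed $n$, choose smooth Jordan curves $\gamma_{n,m}\to C_n$ with uniformly convergent primitives, as follows. On a fixed parameter interval $I_p$ around each $p\in Z$, smooth the graphs and round off the bridge so that

- in the radial case, $q$ strictly decreases to $q_n$ and then strictly increases;
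- in the angular case, $\vartheta$ strictly increases and then strictly decreases, and (9) persists.

The primitives converge by (7). The rest of $C_n$ is a finite union of Liouville regular arcs, and we use their approximations.

Join consecutive approximating arcs as in [AI2, §2]: cut them at their first entry into, and last exit from, a shrinking disc about the junction, and connect them by a short arc inside that disc. The primitives oscillate by $o(1)$ on the discarded pieces, so they still converge. Shrink $I_p$ slightly so that it avoids these junctions.

For large $n$ and $m$, Proposition 4 gives a rectangle on $\gamma_{n,m}$. For fixed $n$ these rectangles cannot shrink to a point as $m\to\infty$. If they did, a marking by four nearby parameters would have $\mathcal A\to0$, contrary to (2).

So they subconverge to a $\theta$-rectangle $P_n$ on $C_n$. Since $C$ has no $\theta$-rectangle, $P_n$ has a vertex on a bridge. For the same reason, a subsequence of the $P_n$ shrinks to a point $p\in Z$.

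Put the origin at $p$, and mark the rectangles on $\gamma=\gamma_{n,m}$ by parameters in $I_p$. Below, $O(\cdot)$ has universal constants, and $o(1)$ refers to $m\to\infty$ followed by $n\to\infty$.

In both cases, $e^{i(\tau-\vartheta)}$ stays in one closed half-plane on the first part of $I_p$, and in the opposite one on the second part. Hence
$$\tau=\vartheta+\text{const}+O(1)\quad\text{on }I_p. \tag{10}$$

### 4.2. The angular case

Let $s<t$ lie in $I_p$, and let $t^*$ be the one with smaller $\vartheta$. Slide the other parameter to $t^*$. Along the way its value of $\vartheta$ exceeds $\vartheta(t^*)$. So by (9) it never meets the outward radial ray from $\gamma(t^*)$. Therefore $|\varphi(s,t)-\tau(t^*)|\le2\pi$.

By (10), the minima of $\vartheta$ on the two diagonals differ by at most $|\nu|+O(1)$, and the sums differ by at most $|\mu|+O(1)$. So the maxima differ by at most $|\mu|+|\nu|+O(1)$.

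The arc containing the four vertices lies in a disc about $p$ of radius $r=o(1)$. For parameters $s,t$ of this arc,
$$|f(s)-f(t)|\le\tfrac12r^2|\vartheta(s)-\vartheta(t)|+\pi r^2.$$
On a single branch this follows from (7). Passing to the other branch at the same angle adds the area between the branches, which is at most $\pi r^2$ by (9).

Pair the two minima and the two maxima. This gives $|\mathcal A|\le o(1)(1+|\mu|+|\nu|)$, contradicting (2).

### 4.3. The radial case

Now let $t^*$ be the one of $s<t$ with larger $q$. As the other parameter slides to $t^*$, its image stays in the disc of radius $|\gamma(t^*)|$. The chord direction stays in a half-plane, so $|\varphi(s,t)-\tau(t^*)|\le\pi$.

We also have $\vartheta=\psi(q)+O(1)$. Integrating (7) from the point where $q=q_n$ gives
$$f=\text{const}+G(q)+O(q),\qquad G(q)=q\psi(q)-\int_{q_n}^q\psi.$$

By the parallelogram law, the sum of $q$ over the endpoints of a diagonal is the same for both diagonals. So the values of $q$ are $(v,\,w+h)$ on one diagonal and $(v+h,\,w)$ on the other, where $q_n\le v\le v+h\le w$. Put
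$$D_1=\psi(v+h)-\psi(v),\qquad D_2=\psi(w+h)-\psi(w),\qquad M_n=\max_{[q_n,q_0]}|\psi|.$$
Up to a common sign, $\nu=D_2+O(1)$ and $\mu=D_2-D_1+O(1)$. Moreover,
$$G(v+h)-G(v)=vD_1+\int_v^{v+h}\big(\psi(v+h)-\psi(q)\big)\,dq,$$
and likewise at $w$. Since $w+h=o(1)$,
$$|\mathcal A|\le o(1)\,(1+|D_1|+|D_2|)+4hM_n.$$

Together with (2), this gives $1+|D_1|\le KhM_n$, with $K$ independent of $n$ and $m$. Let $m\to\infty$. Then $v\to q_n$, because $P_n$ has a vertex on the bridge. We obtain
$$1+|\psi(q_n+h_n)-\psi(q_n)|\le Kh_nM_n,\qquad h_n\to0. \tag{11}$$

In particular $h_n>0$, and $\psi$ must be unbounded. By (8), $M_n=|\psi(q_n)|$ and $|\psi(q_n+h_n)|\le e^{-nh_n}M_n$. So (11) implies
$$K\ \ge\ \frac{1-e^{-nh_n}}{h_n}\ \ge\ \tfrac12\min(n,1/h_n)\ \longrightarrow\ \infty.$$
This contradiction proves Theorem 1. ∎

**Example.** Take the two spirals $\pm\vartheta^{-1/2}e^{i\vartheta}$ for $\vartheta\ge1$. Join them at the origin and by half of the unit circle. Theorem 1 applies to this curve, but no image of it under a $C^1$ embedding of a surrounding disc is Liouville regular.

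To see this, note that on a $C^1$ subarc a limit of primitives must be the ordinary primitive. Indeed, such an arc is locally a graph over an interval. An approximating simple arc contains a subarc crossing the strip over that interval. Closing this subarc with three segments and applying Green's theorem proves the claim.

The $k$-th turn of the spiral, closed by a radial segment, encloses area comparable to $1/k$. These segments have finite total length. Both facts survive a $C^1$ embedding, so the primitive is unbounded.

A curve with infinitely many such spirals has no $C^1$ image covered by [AI1], or even by Theorem 1. Theorems 2 and 3 still apply to it.

## 5. Proof of Theorem 2

Suppose $C$ inscribes no $\theta$-rectangle. We approximate it by polygons with well separated vertices, in the spirit of Tverberg [Tv].

Take $\delta$ so small that $|\gamma_0(s)-\gamma_0(t)|\le\delta$ implies $\operatorname{dist}(s,t)<\frac18$. Consider finite subsets of $\mathbb R/\mathbb Z$ whose gaps have length at most $\frac18$ and whose consecutive points have images at most $\delta$ apart. Choose one with the fewest points, and let $P$ be the corresponding piecewise linear interpolation of $\gamma_0$. Then $P\to\gamma_0$ uniformly as $\delta\to0$.

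Nonconsecutive vertices of $P$ are more than $\delta$ apart, since otherwise we could delete the vertices between them. This has two consequences.

1. *$P$ is simple.* If nonadjacent oriented edges $[p,q]$ and $[p',q']$ met, then $|p-p'|+|q-q'|\le2\delta$. If adjacent edges $[p,q]$ and $[q,r]$ overlapped, then $|p-r|\le\delta$. Both are impossible.
2. *A segment of length $\ell$ meets $O(1+\ell/\delta)$ edges.* This holds because a set of diameter $\delta$ contains at most two vertices.

Round the corners of $P$, changing both the curve and its primitive by at most $\delta$. Proposition 4 gives a rectangle on the rounded curve, of diameter $\ell$. Since $C$ has no $\theta$-rectangle, $\ell\to0$ as $\delta\to0$. Mark the rectangle by parameters $t_1,\dots,t_4$ in an interval of length $o(1)$.

Move each $t_j$ to the preceding vertex of $P$. This gives a quadruple $Q$ on $C$, each point of which is within $2\delta$ of the corresponding corner of the rectangle. Let $\rho=o(1)$ be the diameter of the short subarc of $C$ spanned by $Q$. With the origin at a point of $Q$,
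$$a\le|\mathcal A|\le\Big|\int_{t_1}^{t_2}P^*\lambda\Big|+\Big|\int_{t_3}^{t_4}P^*\lambda\Big|+O(\delta).$$

Each of these two polygonal arcs lies in the disc of radius $\rho+\delta$ about the origin. It meets its own chord in $O(1+\ell/\delta)$ points and segments. Each piece between successive meetings, closed up along the chord, is a Jordan curve in that disc. By Green's theorem it contributes $O((\rho+\delta)^2)$, and so does each segment along the chord. Hence
$$a\le O\big((1+\ell/\delta)(\rho+\delta)^2\big)+O(\delta).$$

It follows that $\ell/\delta\to\infty$. So for small $\delta$ we have $\rho\ge\operatorname{diam}Q\ge\ell/2\ge\delta$. The same inequality then gives $\delta/\ell=O(\rho^2)$. Since $|\Pi(Q)|=O(\delta)$, the defect of $Q$ is $O(\rho^2)$. ∎

## 6. Proof of Theorem 3

The embeddings form an open subset of the Banach space $X=C^1(D,\mathbb C)$. Call an embedding $g$ *good* if $g(C)$ inscribes a $\theta$-rectangle. Let $\mathcal O$ be a nonempty open set of embeddings. We must find a nonempty open set of good maps in $\mathcal O$.

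**Step 1: $\mathcal O$ contains a good map.** Take $g\in\mathcal O$. By Theorem 2, $g(C)$ contains a quadruple $Q$ of defect at most $\varepsilon$, for any $\varepsilon>0$. For small $\varepsilon$, it is within $O(\varepsilon\operatorname{diam}Q)$ of a $\theta$-rectangle, and its pairwise distances are comparable to $\operatorname{diam}Q$.

Move its four points to that rectangle using disjoint bump functions at scale $\operatorname{diam}Q$. The resulting diffeomorphism is $O(\varepsilon)$-close to the identity in $C^1$. Composing it with $g$ gives a good map $g_0\in\mathcal O$. Write the vertices of its rectangle as $g_0(\gamma_0(t_j))$.

**Step 2: independent chords.** Write $\Pi(z)=\sum z_jE_j$, where
$$E_1=(1,-e^{i\theta}),\quad E_2=(-1,1),\quad E_3=(1,e^{i\theta}),\quad E_4=(-1,-1).$$
For unit complex numbers $v_j$, consider the real determinant of $(v_1E_1,\dots,v_4E_4)$. It is real analytic on the $4$-torus and nonzero at $(1,1,1,i)$. So it is nonzero on an open dense set.

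For $h>0$ and $g\in X$, put
$$\beta_j(g)=\big(g(\gamma_0(t_j+h))-g(\gamma_0(t_j))\big)E_j.$$
Choose a sequence $h\to0$ along which the four chord directions for $g_0$ converge. Modify $g_0$ within $\mathcal O$ by small local rotations about the four vertices, so that the limiting determinant is nonzero. Then the $\beta_j(g_0)$ form a real basis of $\mathbb C^2$ for arbitrarily small $h$.

Fix disjoint small discs $U_j$ about the points $\gamma_0(t_j)$. Fix a linear map $Y:\mathbb C^2\to X$ such that $Y(y)$ has a constant value $Y_j(y)$ on $U_j\cap D$, with $\sum Y_j(y)E_j=y$. Choose $\varepsilon>0$ so that the $2\varepsilon$-ball about $g_0$ lies in $\mathcal O$. Define
$$\Phi_g(s)=\sum_j g(\gamma_0(t_j+hs_j))E_j,\qquad K(g)=\Phi_g([0,1]^4).$$

Since $\Phi_{g_0}(0)=0$, we can choose $h$, and an open neighbourhood $\mathcal O'$ of $g_0$ inside its $\varepsilon$-ball, such that

- $\gamma_0([t_j,t_j+h])\subset U_j$ for each $j$;
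- the $\beta_j(g)$ form a real basis for every $g\in\mathcal O'$;
- $\|Y(y)\|<\varepsilon$ for every $g\in\mathcal O'$ and $y\in K(g)$.

**Step 3: an open set of good maps.** This step adapts an argument for sums of continua from [BJJ].

Let $g\in\mathcal O'$. Extend each summand of $\Phi_g$ to get a continuous map $\mathbb R^4\to\mathbb C^2$ with
$$\Phi_g(s+k)=\Phi_g(s)+\sum k_j\beta_j(g)\qquad(k\in\mathbb Z^4).$$
This map is at bounded distance from a linear isomorphism, so it is surjective by Brouwer's theorem. In particular it has a zero. Hence the relatively closed sets
$$\mathcal F_k=\Big\{g\in\mathcal O':-\sum k_j\beta_j(g)\in K(g)\Big\},\qquad k\in\mathbb Z^4,$$
cover $\mathcal O'$. By Baire's theorem, some $\mathcal F_k$ contains a nonempty open set $\mathcal V$.

Define $\Theta(g)=g+Y\big(\sum k_j\beta_j(g)\big)$. Since $\beta_j\circ Y=0$, this is a linear automorphism of $X$. So $\Theta(\mathcal V)$ is open, and it lies in $\mathcal O$ by the choice of $\varepsilon$. For $g\in\mathcal V$,
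$$K(\Theta g)=K(g)+\sum k_j\beta_j(g)\ni0.$$
Thus $(\Theta g)(C)$ contains a quadruple in $\ker\Pi$. Its points lie on four disjoint arcs, so it is a $\theta$-rectangle. Every map in $\Theta(\mathcal V)$ is good. ∎

## References

[AI1] T. Asano, Y. Ike, *The rectifiable rectangular peg problem*, arXiv:2412.21057.

[AI2] T. Asano, Y. Ike, *Liouville regular Jordan curves*, arXiv:2609.11598.

[BJJ] T. Banakh, E. Jabłońska, W. Jabłoński, *The continuity of additive and convex functions which are upper bounded on non-flat continua in $\mathbb R^n$*, Topol. Methods Nonlinear Anal. 54 (2019).

[Fl] A. Floer, *The unregularized gradient flow of the symplectic action*, Comm. Pure Appl. Math. 41 (1988).

[FHS] A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).

[GL1] J. E. Greene, A. Lobb, *The rectangular peg problem*, Ann. of Math. 194 (2021).

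[GL2] J. E. Greene, A. Lobb, *Floer homology and square pegs*, arXiv:2404.05179.

[GL3] J. E. Greene, A. Lobb, *Jordan curves inscribe a positive measure of rectangles*, arXiv:2604.17116.

[LP] X. Li, Y. Pan, *Rectangular pegs on Jordan curves of finite $p$-variation*, arXiv:2609.04918.

[Ma] B. Matschke, *On the square peg problem and its relatives*, arXiv:1001.0186.

[MS] D. McDuff, D. Salamon, *$J$-holomorphic curves and symplectic topology*, 2nd ed., AMS, 2012.

[Se] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, EMS, 2008.

[St] W. Stromquist, *Inscribed squares and square-like quadrilaterals in closed curves*, Mathematika 36 (1989).

[Ta] T. Tao, *An integration approach to the Toeplitz square peg problem*, Forum Math. Sigma 5 (2017).

[Tv] H. Tverberg, *A proof of the Jordan curve theorem*, Bull. London Math. Soc. 12 (1980).
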